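\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{K_{\rm near}}
\newcommand{\Kf}{K_{\rm far}}

\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The exact decay rate of the solitary waves for the generalised Kadomtsev-Petviashvili equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-trivial localised solitary wave for the generalised Kadomtsev-Petviashvili equations in dimension $N \geq 2$ decays exactly like $|x|^{-N-\ell}$ for some integer $\ell \geq 0$. Its profile at infinity is a non-zero spherical harmonic of degree $\ell+2$, and the convergence to this profile is uniform, with an optimal rate, for all subcritical exponents. For odd nonlinearities, we show that waves with $\ell \geq 1$ exist in every dimension, and that $\ell$ can be arbitrarily large when $N \geq 5$.
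\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

We study the behaviour at spatial infinity of travelling solutions to the generalised Kadomtsev-Petviashvili equations in $\R^N$, $N \geq 2$,
\begin{equation}\label{KP}
\partial_t u + u^p \partial_1 u + \partial_1^3 u - \sum_{j=2}^N \partial_j u_j = 0, \qquad \partial_1 u_j = \partial_j u \quad (2 \leq j \leq N).
\end{equation}
Here $p = \frac{m}{n}$ is an irreducible fraction with $n$ odd, and $u^p = {\rm sign}(u)^m |u|^p$. The nonlinearity
$$F(s) = \frac{s^{p+1}}{p+1}$$
is therefore non-negative when $m$ is odd, as for the standard equation $p = 1$. It is an odd function when $m$ is even, as for the cubic equation $p = 2$.

The energy space $Y$ is obtained by completing $\partial_1 C_c^\infty(\R^N)$ with respect to $\| \partial_1 \phi \|_Y^2 = \| \nabla \phi \|_{L^2}^2 + \| \partial_1^2 \phi \|_{L^2}^2$. A solitary wave is a function $v \in Y$ such that $v(x_1 - ct, x_\perp)$ solves \eqref{KP}, where $x_\perp = (x_2, \ldots, x_N)$ and $c > 0$. A change of scale reduces matters to $c = 1$, and all our solitary waves have this speed. They satisfy
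\begin{equation}\label{SW}
- \Delta v + \partial_1^4 v + \partial_1^2 F(v) = 0.
\end{equation}
Non-trivial solitary waves exist exactly when
\begin{equation}\label{range}
0 < p < \frac{4}{2N-3}
\end{equation}
(see \cite{BS1,Xuan,Gr}), and we assume \eqref{range} throughout.

Their decay was first studied by A. de Bouard and J.-C. Saut \cite{BS2}, who obtained the bound $O(|x|^{-2})$ in the plane and weighted $L^2$-bounds in dimension three. P. Gravejat then treated all dimensions.

\begin{theoremn}[{\cite[Theorems 1 and 8]{Gr}}]
A solitary wave $v$ is bounded and continuous, $\nabla v$ is in $L^r(\R^N)$ for $1 < r < \infty$, and $|x|^N v(x)$ is bounded. For each $\sigma \in \S^{N-1}$,
\begin{equation}\label{Grlim}
\lim_{R \to \infty} R^N v(R \sigma) = \frac{1 - N \sigma_1^2}{|\S^{N-1}|} \int_{\R^N} F(v).
\end{equation}
The limit is uniform in $\sigma$ provided that $p \geq \frac{1}{N}$.
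\end{theoremn}

This leaves three questions open. The first is whether the limit is uniform for $p < \frac{1}{N}$; it is suggested in \cite{Gr} that it might not be. The other two concern even values of $m$, for which the right-hand side of \eqref{Grlim} could vanish. Gravejat expected that this may indeed happen, by analogy with the waves found by L. Paumond \cite{Pa} for a seventh order equation in dimension five, but had no example. If it does happen, \eqref{Grlim} gives neither the leading term of $v$ nor any lower bound, and one has to ask how fast a solitary wave can decay.

The later results that we know of concern quadratic nonlinearities, where the integral in \eqref{Grlim} is positive. For $N = 2$ and $p = 1$, Y. Liu, J. Wei and W. Yang \cite{LWY} used inverse scattering to show that algebraically decaying solutions are rational functions, which settles their asymptotics in this integrable case. H. Borluk, G. Bruell and D. Nilsson \cite{BBN} obtained the optimal decay $|x|^{-2}$ for a fractional version of the same equation.

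Our main result answers the first and the third question. It gives the leading term of every solitary wave.

\begin{theorem}\label{T1}
Let $v$ be a non-trivial solitary wave. There exist an integer $\ell \geq 0$ and a non-zero spherical harmonic $v_\infty$ of degree $\ell + 2$ such that, with
$$W(x) = \frac{1}{|x|^{N+\ell}} \, v_\infty \Big( \frac{x}{|x|} \Big), \qquad \mu = \min \{ 1, p(N+\ell) \},$$
we have, for some constant $A$ and all $|x| \geq 1$,
\begin{equation}\label{main}
|v(x) - W(x)| + |x| \, |\nabla v(x) - \nabla W(x)| \leq \frac{A}{|x|^{N+\ell+\mu}}.
\end{equation}
Moreover, $\ell = 0$ if and only if $\int_{\R^N} F(v) \neq 0$, and $v_\infty$ is then the right-hand side of \eqref{Grlim}.

The exponent $\mu$ is optimal. The relation $v - W = o(|x|^{-N-\ell-\mu})$ is false if $p(N+\ell) \leq 1$, and holds for at most one translate of $v$ if $p(N+\ell) > 1$.
\end{theorem}

Estimate \eqref{main} determines $\ell$ and $v_\infty$ uniquely. We call $\ell$ the \emph{order} of $v$. Formula \eqref{Wk} below expresses $v_\infty$ in terms of the moments of $F(v)$. Whether $\ell = 0$ or $\ell \geq 1$, estimate \eqref{main} has the following immediate consequence.

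\begin{cor}\label{C1}
For every exponent $p$ in the range \eqref{range}, the limit \eqref{Grlim} holds in $C^1(\S^{N-1})$ with an error $O(R^{-\min\{1,Np\}})$, and $|x|^{N+1} \nabla v(x)$ is bounded.
\end{cor}

For the gradient, the decay exponent obtained in \cite[Theorem 7]{Gr} is $\min \{ N+1, N(p+1) \}$. Our second theorem answers the remaining question: waves of positive order exist.

\begin{theorem}\label{T2}
Assume that $m$ is even.
\begin{itemize}
\item[(i)] In every dimension $N \geq 2$, there is a non-trivial solitary wave of order $\ell \geq 1$. It satisfies $\int_{\R^N} v^{p+1} = 0$ and $v(x) = O(|x|^{-N-1})$.
\item[(ii)] If $N \geq 5$, there are non-trivial solitary waves of arbitrarily large order.
\end{itemize}
\end{theorem}

Thus the order is always finite, but for $N \geq 5$ and $m$ even it has no bound in terms of $N$ and $p$. We do not compute the exact order of the waves in Theorem \ref{T2}, and we do not know whether (ii) holds for $N \leq 4$.

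\subsection{Sketch of the proof of Theorem \ref{T1}}

Once a wave is known to have a finite order, its leading term comes from a multipole expansion. The main difficulty is to exclude waves which decay faster than every power of $|x|$. This is a problem of unique continuation at infinity, and we solve it by controlling the multipole expansion uniformly with respect to its length.

We write $\langle x \rangle = 1 + |x|$ and $\widehat{g}(\xi) = \int e^{-i x \cdot \xi} g(x) dx$. The letter $A$ denotes constants which may change from line to line.

\subsubsection{The convolution equation}

Following \cite{BL,BS2,Gr}, we start from the integral form of \eqref{SW},
\begin{equation}\label{conv}
v = K * f, \qquad f = F(v), \qquad \widehat{K}(\xi) = \frac{\xi_1^2}{P(\xi)}, \qquad P(\xi) = \xi \cdot \xi + \xi_1^4.
\end{equation}
Besides the bounds on $v$ and $\nabla v$ quoted above, we use one fact from \cite[Theorem 3 and Corollary 1]{Gr}:
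\begin{equation}\label{KLr}
K \in L^r(\R^N) \quad {\rm for} \quad 1 < r < \frac{2N-1}{2N-3}.
\end{equation}
Since $f$ and $\nabla f = v^p \nabla v$ are in the dual spaces $L^{r'}(\R^N)$, equation \eqref{conv} holds at every point, and $v$ is of class $C^1$ with a bounded gradient.

\subsubsection{Expansions of the kernel}

Treating $\xi_1^4$ as a perturbation of $|\xi|^2$ leads to the tempered distributions $G_j$ and $S_J$ defined, for $j, J \in \N$, by
$$\widehat{G_j}(\xi) = (-1)^j \frac{\xi_1^{4j+2}}{|\xi|^{2j+2}}, \qquad S_J = K - \sum_{j < J} G_j.$$
In \cite[Theorem 5]{Gr}, the kernel $G_0$ appears as the pointwise limit of $K$ at infinity. We need all the terms, and the dependence of the remainder on $J$.

\begin{prop}\label{P1}
There are polynomials $g_j$ of degree at most $4j+2$ such that, away from the origin,
\begin{equation}\label{Gj}
G_j(x) = \frac{1}{|x|^{N+2j}} \, g_j \Big( \frac{x_1}{|x|} \Big), \qquad g_0(s) = \frac{1 - N s^2}{|\S^{N-1}|}.
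\end{equation}
The kernel $K$ is smooth away from the origin. For each $\alpha \in \N^N$ there is $B_\alpha \geq 1$ such that, for all $J \in \N$ and $|x| \geq J+1$,
\begin{equation}\label{SJ}
|\partial^\alpha S_J(x)| \leq \Big( \frac{B_\alpha (J+1)}{|x|} \Big)^{N + 2J + |\alpha|}.
\end{equation}
\end{prop}

We next expand $K(x-y)$ for large $x$. The part which is homogeneous of degree $-N-k$ in $x$ is
$$T_k(x,y) = \sum_{2j + |\alpha| = k} \frac{(-y)^\alpha}{\alpha !} \partial^\alpha G_j(x).$$
Whenever $\langle y \rangle^k f$ is integrable, its contribution to $v$ is
\begin{equation}\label{Wk}
W_k(x) = \int_{\R^N} T_k(x,y) f(y) dy = \sum_{2j + |\alpha| = k} \frac{(-1)^{|\alpha|}}{\alpha !} \partial^\alpha G_j(x) \int_{\R^N} y^\alpha f(y) dy.
\end{equation}

\begin{prop}\label{P2}
For every $\kappa > 1$ there is $A_\kappa > 0$ such that, for all integers $\nu \geq N$, all $x \neq 0$ and all $y \neq x$,
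\begin{equation}\label{multi}
\Big| K(x-y) - \sum_{k < \nu - N} T_k(x,y) \Big| \leq \big( \nu + 2 + |K(x-y)| \big) \Big( \frac{\max \{ \kappa |y|, A_\kappa \nu \}}{|x|} \Big)^\nu.
\end{equation}
\end{prop}

It is essential that $\kappa$ can be taken close to $1$: this loss has to be absorbed by the superlinearity of $F$, which is weak when $p$ is small.

\subsubsection{Unique continuation at infinity}

We exclude rapidly decaying waves in two stages.

\begin{prop}\label{P3}
Let $v$ be a solitary wave such that $|x|^s v(x)$ is bounded for every $s > 0$. Then $|v(x)| \leq A e^{- \delta |x|}$ for some $A, \delta > 0$.
\end{prop}

\begin{prop}\label{P4}
A solitary wave such that $|v(x)| \leq A e^{- \delta |x|}$ for some $A, \delta > 0$ is identically zero.
\end{prop}

Under the assumption of Proposition \ref{P3}, all the functions $W_k$ vanish. Estimate \eqref{multi} then becomes a recursive inequality for the weighted norms of $v$, which forces exponential decay.

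For Proposition \ref{P4}, we show that $\xi_1^2 \widehat{f}$ vanishes on larger and larger parts of the complex zero set of $P$. This gives exponentially weighted estimates in a transverse direction, with a constant independent of the weight.

The general scheme, which improves the decay until it becomes impossible, is familiar from the work of R. Froese and I. Herbst \cite{FH} on embedded eigenvalues. The use of the zero set of the symbol goes back to theorems of Rellich type (see \cite{Ho}). The splitting of frequencies according to the weight, followed by the absorption of an integrable potential, is in the spirit of \cite{AN,KPV}.

\subsubsection{The leading term}

By Propositions \ref{P3} and \ref{P4}, the next statement applies to every non-trivial solitary wave.

\begin{prop}\label{P5}
Let $v$ be a solitary wave, and assume that there is a largest integer $\ell \geq 0$ for which $|x|^{N+\ell} v(x)$ is bounded. Then $W_k = 0$ for $k < \ell$, the function $W_\ell$ is harmonic and not identically zero on $\R^N \setminus \{ 0 \}$, and \eqref{main} holds with $W = W_\ell$.
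\end{prop}

The two values of $\mu$ correspond to two sources of error. One is the next term of the multipole expansion, and the other is the tail of $F(v)$. The optimality of $\mu$ follows by translating the wave in the first case, and by rescaling \eqref{SW} in the second.

\subsection{Plan of the paper}

Section 2 concerns the kernel alone and contains the proofs of Propositions \ref{P1} and \ref{P2}. Section 3 concerns the solitary waves. We prove Propositions \ref{P3} and \ref{P4} in Subsections 3.1 and 3.2, then Proposition \ref{P5} and Theorem \ref{T1} in Subsection 3.3. Theorem \ref{T2} is proved in Subsection 3.4 by a variational argument, in which Theorem \ref{T1} is used to obtain compactness.

\section{Main properties of the kernel $K$}

\subsection{Expansion of $K$ at infinity}

We obtain the form of $G_j$ from the heat kernel, and the bound on $S_J$ by moving the Fourier integral into the complex domain.

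\begin{proof}[Proof of Proposition \ref{P1}]
We have
$$\widehat{G_j}(\xi) = \frac{(-1)^j}{j!} \int_0^\infty s^j \xi_1^{4j+2} e^{-s|\xi|^2} ds,$$
and the integral converges in the sense of tempered distributions. Hence, for $x \neq 0$,
$$G_j(x) = \frac{(-1)^{j+1}}{j!} \int_0^\infty \frac{s^j}{(4 \pi s)^{N/2}} \, \partial_1^{4j+2} e^{-\frac{|x|^2}{4s}} ds.$$
The derivative equals $(4s)^{-2j-1} H_{4j+2}(\frac{x_1}{2\sqrt{s}}) e^{-|x|^2/4s}$, where $H_{4j+2}$ is a Hermite polynomial. So the integral converges locally uniformly for $x \neq 0$, and the substitution $s = |x|^2 t$ gives the form \eqref{Gj}. For $j = 0$ it gives $G_0 = |\S^{N-1}|^{-1} \partial_1 (x_1 |x|^{-N})$, whence the value of $g_0$.

We turn to the remainder, whose Fourier transform is the rational function
$$\widehat{S_J}(\xi) = (-1)^J \frac{\xi_1^{4J+2}}{(\xi \cdot \xi)^J P(\xi)}.$$
Set $\psi(\xi) = \min \{ |\xi|, |\xi|^{1/2} \}$, which is $1$-Lipschitz, and $c = \frac{1}{20}$. Let $\zeta = \xi + i \eta$ with $\xi \neq 0$ and $|\eta| \leq c \psi(\xi)$. Since $|\eta| \leq c |\xi|$, $|\eta| \leq c P(\xi)^{1/4}$ and $|\xi_1| \leq P(\xi)^{1/4}$, we have
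$$\big| \zeta \cdot \zeta - |\xi|^2 \big| \leq 3c |\xi|^2, \qquad |\zeta_1^4 - \xi_1^4| \leq \big( (1+c)^4 - 1 \big) P(\xi).$$
Thus ${\rm Re}(\zeta \cdot \zeta) \geq \frac{1}{2} |\xi|^2$ and $|P(\zeta)| \geq \frac{1}{2} P(\xi)$. As $|\zeta| \leq 2 |\xi|$, this gives
\begin{equation}\label{symb}
|\zeta^\alpha \widehat{S_J}(\zeta)| \leq 2^{5J + |\alpha| + 3} |\xi|^{2J + |\alpha|}.
\end{equation}

For $\eps > 0$, let $S_{J,\eps}$ be the smooth function with Fourier transform $\widehat{S_J}(\xi) e^{- \eps \xi \cdot \xi}$. Fix $x = R \sigma$ with $R > 0$ and $\sigma \in \S^{N-1}$. In the Fourier integral for $\partial^\alpha S_{J,\eps}(x)$, write $\xi = \xi^\flat + s \sigma$ with $\xi^\flat \perp \sigma$. For each $\xi^\flat \neq 0$, Cauchy's theorem allows us to replace the real $s$-axis by the curve $s \mapsto s + i c \psi(\xi^\flat + s \sigma)$. Indeed, the integrand is holomorphic and has Gaussian decay between the two contours.

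On the new contour, $|e^{i x \cdot \zeta}| = e^{-cR \psi(\xi)}$ and $|e^{- \eps \zeta \cdot \zeta}| \leq 1$. With $d = N + 2J + |\alpha|$, we deduce from \eqref{symb} that
$$|\partial^\alpha S_{J,\eps}(x)| \leq A^d \int_0^\infty r^{d-1} \big( e^{-cRr} + e^{-cR\sqrt{r}} \big) dr = A^d \Big( \frac{(d-1)!}{(cR)^d} + \frac{2 (2d-1)!}{(cR)^{2d}} \Big),$$
where $A$ depends only on $N$. These bounds are uniform in $\eps$, and $S_{J,\eps} \to S_J$ in the sense of distributions. Therefore $S_J$, and in particular $K = S_0$, is smooth away from the origin and satisfies the same bounds. After increasing $A$, they imply
$$|\partial^\alpha S_J(x)| \leq \Big( \frac{A d}{R} \Big)^d \Big( 1 + \Big( \frac{d}{R} \Big)^d \Big).$$
If $R \geq J+1$, then $d \leq (N + |\alpha|)(J+1) \leq (N + |\alpha|) R$, and \eqref{SJ} follows.
\end{proof}

\subsection{Uniform multipole expansion}

We now regard the truncated expansion of $K(x-y)$ as a holomorphic function of $1/|x|$, and apply the Schwarz lemma to it.

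\begin{proof}[Proof of Proposition \ref{P2}]
Let $B = B_0$. By \eqref{SJ}, the function $G_j = S_j - S_{j+1}$ is bounded by $2$ on the sphere $|x| = B(j+2)$. Hence $|g_j| \leq 2 (B(j+2))^{N+2j}$ on $[-1,1]$. By Bernstein's inequality, a polynomial of degree at most $d$ which is bounded by $1$ on $[-1,1]$ is bounded at $w \in \C$ by $\max_\pm |w \pm \sqrt{w^2-1}|^d \leq (2|w|+1)^d$. Thus,
\begin{equation}\label{gj}
|g_j(w)| \leq 2 \big( B(j+2) \big)^{N+2j} (2|w|+1)^{4j+2}, \qquad w \in \C.
\end{equation}

Write $x = R \sigma$ with $\sigma \in \S^{N-1}$, and set
$$\delta = 1 - \frac{1}{\kappa}, \qquad A_\kappa = \frac{100 B}{\delta^3}, \qquad \rho = \max \{ \kappa |y|, A_\kappa \nu \}.$$
If $\sigma \cdot y = |y| \cos \theta$, then for $t \in \C$,
$$(\sigma - ty) \cdot (\sigma - ty) = \big( 1 - t |y| e^{i \theta} \big) \big( 1 - t |y| e^{- i \theta} \big).$$
On the disc $|t| \leq 1/\rho$, both factors have modulus at least $\delta$. Their product has a holomorphic square root $r(t)$ near this disc, with $r(0) = 1$ and $|r(t)| \geq \delta$ on the disc. We define
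$$h(t) = \sum_{j < \nu} \Big( \frac{t}{r(t)} \Big)^{N+2j} g_j \Big( \frac{\sigma_1 - t y_1}{r(t)} \Big).$$
The argument $w$ of $g_j$ satisfies $2|w| + 1 \leq 5/\delta$. Using \eqref{gj}, together with $4j+2 \leq 2(N+2j)$ and $j + 2 \leq 2 \nu$, we obtain on the disc
$$|h(t)| \leq 2 \sum_{j < \nu} \Big( \frac{50 B \nu}{\delta^3 \rho} \Big)^{N+2j} \leq 2 \sum_{j \geq 0} 2^{-N-2j} \leq 1.$$

For $0 < t \leq 1/\rho$, formula \eqref{Gj} shows that
$$h(t) = \sum_{j < \nu} t^{N+2j} G_j(\sigma - ty) = \sum_{j < \nu} G_j \Big( \frac{\sigma}{t} - y \Big).$$
Consequently the Taylor polynomial $h_\nu$ of $h$ of degree $\nu - 1$ at the origin satisfies
$$h_\nu \Big( \frac{1}{R} \Big) = \sum_{k < \nu - N} T_k(x,y).$$
By Cauchy's estimates, $|h_\nu(t)| \leq \nu \max \{ 1, \rho |t| \}^\nu$ for all $t \in \C$. This already proves \eqref{multi} when $R < \rho$.

When $R \geq \rho$, we use the fact that $h - h_\nu$ is bounded by $\nu + 1$ on the disc and vanishes to order $\nu$ at its centre. By the Schwarz lemma,
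$$\Big| h \Big( \frac{1}{R} \Big) - h_\nu \Big( \frac{1}{R} \Big) \Big| \leq (\nu + 1) \Big( \frac{\rho}{R} \Big)^\nu.$$
Moreover $|x - y| \geq \delta R \geq \nu + 1$, so \eqref{SJ} gives
$$\Big| K(x-y) - h \Big( \frac{1}{R} \Big) \Big| = |S_\nu(x-y)| \leq \Big( \frac{2 B \nu}{\delta R} \Big)^{N + 2 \nu} \leq \Big( \frac{\rho}{R} \Big)^\nu.$$
Adding the last two inequalities proves \eqref{multi}.
\end{proof}

\section{Asymptotics of the solitary waves}

\subsection{From rapid decay to exponential decay}

\begin{proof}[Proof of Proposition \ref{P3}]
We may assume that $v \neq 0$. Let $b = 1 + \frac{p}{2}$ and fix $\kappa \in (1,b)$. We have $|f| \leq |v|^b |v|^{p/2}$, and $|v|^{p/2}$ is bounded and integrable by assumption. In view of \eqref{KLr},
$$\int_{\R^N} \big( \nu + 2 + |K(x-y)| \big) |v(y)|^{p/2} dy \leq A \nu,$$
with $A$ independent of $x$ and $\nu$. All the functions $W_k$ are defined, and integrating \eqref{multi} against $|f|$ gives, for $\nu \geq N$,
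\begin{equation}\label{rec0}
|x|^\nu \Big| v(x) - \sum_{k < \nu - N} W_k(x) \Big| \leq A \nu \sup_{y \in \R^N} \Big( \max \{ \kappa |y|, A_\kappa \nu \}^\nu |v(y)|^b \Big).
\end{equation}
The right-hand side is finite and $|x|^\nu v$ is bounded. Since $W_k$ is homogeneous of degree $-N-k$ and $\nu$ is arbitrary, every $W_k$ is zero.

For $s > 0$, set
$$D(s) = \sup_{x \in \R^N} |x| \Big( \frac{|v(x)|}{\| v \|_{L^\infty}} \Big)^{1/s}.$$
This quantity is finite and non-decreasing in $s$. Taking $\nu$-th roots in \eqref{rec0}, we find a constant $A$, independent of $\nu$, such that
$$D(\nu) \leq (A \nu)^{1/\nu} \max \big\{ \kappa D(\nu'), A_\kappa \nu \big\}, \qquad \nu' = \Big\lceil \frac{\nu}{b} \Big\rceil.$$
Since $1 < \kappa < b$, all sufficiently large integers $\nu$ satisfy $\nu' < \nu$, $(A \nu)^{1/\nu} \leq 2$ and $(A \nu)^{1/\nu} \kappa \nu' \leq \nu$. For these integers,
$$\frac{D(\nu)}{\nu} \leq \max \Big\{ \frac{D(\nu')}{\nu'}, 2 A_\kappa \Big\}.$$
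By induction, there is $C > 0$ such that $D(\nu) \leq C \nu$ for every integer $\nu \geq 1$. This means that
$$|v(x)| \leq \| v \|_{L^\infty} \Big( \frac{C \nu}{|x|} \Big)^\nu.$$
For $|x| \geq eC$, the choice $\nu = \lfloor |x|/(eC) \rfloor$ yields $|v(x)| \leq \| v \|_{L^\infty} e^{1 - |x|/(eC)}$.
\end{proof}

\subsection{Non-existence of exponentially decaying waves}

Here we view \eqref{SW} as a differential equation in the transverse variable $x_N$.

\begin{proof}[Proof of Proposition \ref{P4}]
Write $x = (x',z)$ with $z = x_N$, and denote by a tilde the Fourier transform in $x' \in \R^{N-1}$. We have $P(\xi) = \lambda^2 + \xi_N^2$, where
$$\lambda = \lambda(\xi') = \big( |\xi'|^2 + \xi_1^4 \big)^{1/2} \geq \xi_1^2.$$
For $\xi' \neq 0$, equation \eqref{conv} therefore reads
\begin{equation}\label{ode}
\tilde{v}(\xi',z) = \frac{\xi_1^2}{2 \lambda} \int_\R e^{- \lambda |z - z'|} \tilde{f}(\xi',z') dz'.
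\end{equation}
Fix $A_0, \gamma > 0$ such that $|v|^p \leq A_0 e^{-4 \gamma |x|}$, and set
$$V(z) = A_0 e^{-4 \gamma |z|}, \qquad h(z) = \| v(\cdot,z) \|_{L^2(\R^{N-1})}, \qquad I(\tau) = \sup_{z \in \R} e^{\tau z} h(z).$$
Then $\| f(\cdot,z) \|_{L^2} \leq V(z) h(z)$, and $I(0)$ is finite.

\setcounter{step}{0}
\begin{step}
If $\tau \geq 0$ and $I(\tau) < \infty$, then
\begin{equation}\label{vanish}
\xi_1^2 \int_\R e^{\lambda z'} \tilde{f}(\xi',z') dz' = 0 \quad \text{whenever} \quad 0 < \lambda(\xi') < \tau + 2 \gamma.
\end{equation}
\end{step}

Let $U$ be the set of points of $\R^N$ at distance less than $2 \gamma$ from the segment $[0, \tau e_N]$. For $\eta \in U$,
$$e^{\eta \cdot x} |f(x)| \leq A_0 e^{-2 \gamma |x|} (1 + e^{\tau z}) |v(x)|,$$
and the right-hand side is integrable by the Cauchy-Schwarz inequality in $x'$. So $\widehat{f}$ is holomorphic on $\R^N + iU$. The function $\widehat{v}$ is holomorphic near the origin, and $P(\zeta) \widehat{v}(\zeta) = \zeta_1^2 \widehat{f}(\zeta)$ there.

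Given a unit vector $\theta \in \R^{N-1}$, consider the real-analytic curve
$$\zeta(r) = \big( r \theta, i \lambda(r \theta) \big), \qquad r > 0.$$
It lies in the zero set of $P$ and tends to $0$ with $r$. Hence $\zeta_1(r)^2 \widehat{f}(\zeta(r)) = 0$ for small $r$. The curve stays in $\R^N + iU$ on the whole interval where $\lambda(r \theta) < \tau + 2 \gamma$, so the identity extends to this interval by analyticity. This is \eqref{vanish}.

\begin{step}
For every $s \in \{ \gamma, 2 \gamma, 3 \gamma, \ldots \}$,
\begin{equation}\label{carl}
I(s) \leq \frac{1}{2} \int_\R e^{sz} V(z) h(z) dz < \infty.
\end{equation}
\end{step}

By induction, we may assume that $s = \tau + \gamma$ with $\tau \geq 0$ and $I(\tau) < \infty$. The integral in \eqref{carl} is then finite.

If $\lambda > s$, the kernel in \eqref{ode} satisfies $e^{- \lambda |z-z'|} \leq e^{s(z'-z)}$. If $0 < \lambda \leq s$, identity \eqref{vanish} allows us to replace this kernel by
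$$e^{- \lambda |z - z'|} - e^{\lambda (z' - z)}.$$
The new kernel vanishes for $z' \leq z$, and its modulus is at most $e^{s(z'-z)}$ for $z' > z$. Since $\xi_1^2 \leq \lambda$, we obtain in both cases
$$e^{sz} |\tilde{v}(\xi',z)| \leq \frac{1}{2} \int_\R e^{sz'} |\tilde{f}(\xi',z')| dz'.$$
Minkowski's inequality in $L^2(d\xi')$ and Plancherel's theorem give \eqref{carl}.

\begin{step}
The function $h$ is identically zero.
\end{step}

Otherwise, let $z_1 \in (- \infty, + \infty]$ be the supremum of the set where $h \neq 0$. Since $V$ is integrable, there is a real number $z_0 < z_1$ with $\int_{z_0}^{z_1} V \leq 1$. Splitting the integral in \eqref{carl} at $z_0$, we get
$$I(s) \leq \frac{1}{2} e^{s z_0} \| V \|_{L^1} I(0) + \frac{1}{2} I(s).$$
As $I(s)$ is finite, it follows that $h(z) \leq \| V \|_{L^1} I(0) e^{-s(z - z_0)}$ for arbitrarily large $s$. Thus $h = 0$ on $(z_0, + \infty)$, which contradicts the definition of $z_1$.
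\end{proof}

\subsection{The leading term and the rate of convergence}

\begin{proof}[Proof of Proposition \ref{P5}]
Since $v$ and $\nabla v$ are bounded, it suffices to prove \eqref{main} for large values of $R = |x|$. Fix $\chi \in C_c^\infty(B(0,\frac{1}{2}), [0,1])$ with $\chi = 1$ on $B(0,\frac{1}{4})$, and split the kernel into
$$\Kn = \chi \Big( \frac{\cdot}{R} \Big) K, \qquad \Kf = K - \Kn.$$
Throughout the proof, $\beta$ is a multi-index with $|\beta| \leq 1$. We have
$$\partial^\beta v = \Kn * \partial^\beta f + \partial^\beta \Kf * f.$$
By \eqref{KLr}, and \eqref{SJ} with $J = 0$,
\begin{equation}\label{nearfar}
\| \Kn \|_{L^1} \leq A \ln R, \qquad \| \partial^\beta \Kf \|_{L^\infty} \leq A R^{-N-|\beta|}.
\end{equation}
We also introduce the truncated moments
$$M(R) = \sum_{|\alpha| = \ell + 1} \Big| \int_{|y| < R/2} y^\alpha f(y) dy \Big|.$$

\setcounter{step}{0}
\begin{step}\label{Sa}
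Let $a > 0$ be any number such that $|f(y)| \leq A \langle y \rangle^{-N-\ell-a}$. Then
\begin{equation}\label{star}
\Big| \partial^\beta \Big( v - \sum_{k \leq \ell} W_k \Big)(x) \Big| \leq |\Kn * \partial^\beta f(x)| + \frac{A}{R^{N + \ell + |\beta|}} \Big( \frac{1}{R^{\min \{ 1, a \}}} + \frac{M(R)}{R} \Big).
\end{equation}
\end{step}

By \eqref{nearfar}, the region $|y| \geq R/2$ contributes $O(R^{-N-\ell-|\beta|-a})$ to the integral $\int \partial^\beta \Kf(x-y) f(y) dy$. For $|y| < R/2$, we apply \eqref{SJ} with the least $J$ such that $2J \geq \ell + 2$, and Taylor's formula to each $G_j$ with $j < J$. This gives
$$\partial^\beta \Kf(x-y) = \partial^\beta K(x-y) = \sum_{k \leq \ell + 1} \partial_x^\beta T_k(x,y) + O \Big( \frac{\langle y \rangle^{\ell+2}}{R^{N + \ell + 2 + |\beta|}} \Big).$$
We multiply by $f(y)$ and integrate over $|y| < R/2$. The remainder has the required size, because
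$$\int_{|y| < R/2} \langle y \rangle^{\ell + 2} |f(y)| dy \leq A R^{2 - \min \{ 1, a \}}.$$
For $k \leq \ell$, we have $|\partial_x^\beta T_k(x,y)| \leq A \langle y \rangle^k R^{-N-k-|\beta|}$. Extending the integral to $\R^N$ thus produces $\partial^\beta W_k(x)$, with an error $O(R^{-N-\ell-|\beta|-a})$. Finally, the term $k = \ell + 1$ is at most $A R^{-N-\ell-1-|\beta|} (1 + M(R))$. This proves \eqref{star}.

\begin{step}
We have $W_k = 0$ for $k < \ell$, and $W_\ell$ is a non-zero harmonic function.
\end{step}

For $a$ as in Step \ref{Sa}, direct integration gives
\begin{equation}\label{MR}
M(R) \leq A R^{1 - \min \{ 1, a \}} \quad (a \neq 1), \qquad M(R) \leq A \ln R \quad (a = 1).
\end{equation}
Combining this with \eqref{nearfar} and \eqref{star}, we obtain
\begin{equation}\label{rough}
\Big| v(x) - \sum_{k \leq \ell} W_k(x) \Big| \leq \frac{A}{R^{N+\ell}} \Big( \frac{\ln R}{R^a} + \frac{1}{R} \Big).
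\end{equation}
The value $a = p(N+\ell)$ is admissible. Since $v = O(R^{-N-\ell})$, homogeneity forces $W_k = 0$ for $k < \ell$.

Suppose that $W_\ell = 0$ as well. If $a \leq 1$ is admissible, then \eqref{rough} and the bound $|v|^p \leq A R^{-Np}$ show that $a + \frac{Np}{2}$ is admissible. After finitely many iterations we reach an admissible $a > 1$. Then \eqref{rough} gives $v = O(R^{-N-\ell-1})$, contrary to the definition of $\ell$. Hence $W_\ell \neq 0$.

From now on we take $a = p(N+\ell)$, so that $\mu = \min \{ 1, a \}$. By \eqref{rough}, the functions $v_R(y) = R^{N+\ell} v(Ry)$ converge to $W_\ell$ locally uniformly on $\R^N \setminus \{ 0 \}$. They satisfy
\begin{equation}\label{scaled}
- \Delta v_R + R^{-2} \partial_1^4 v_R + R^{-a} \partial_1^2 F(v_R) = 0.
\end{equation}
Passing to the limit in the sense of distributions, we get $\Delta W_\ell = 0$ away from the origin.

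\begin{step}
We have $M(R) \leq A R^{1-\mu}$ and $|\nabla v(x)| \leq A \langle x \rangle^{-N-\ell-1}$.
\end{step}

By \eqref{MR}, the first claim needs a proof only when $a = 1$. In that case $m(N+\ell) = n$, so $m$ is odd and $\int f > 0$. Thus $W_0 \neq 0$ and $\ell = 0$. Estimate \eqref{rough} gives
$$f(y) = F(W_0(y)) + O \big( |y|^{-N-2} \ln |y| \big), \qquad |y| \geq 2.$$
Since $W_0$ is even, the first moments of $F(W_0)$ vanish on every annulus centred at the origin. Therefore $M(R)$ is bounded, as claimed.

Estimate \eqref{star} now reads
\begin{equation}\label{star2}
|\partial^\beta (v - W_\ell)(x)| \leq |\Kn * \partial^\beta f(x)| + A R^{-N-\ell-|\beta|-\mu}.
\end{equation}
Assume that $|\nabla v| \leq A \langle x \rangle^{-b}$, which is true for $b = 0$. Then $|\nabla f| \leq A \langle x \rangle^{-a-b}$, so that
\begin{equation}\label{grad}
|\nabla v(x) - \nabla W_\ell(x)| \leq A R^{-a-b} \ln R + A R^{-N-\ell-1-\mu}.
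\end{equation}
Hence $b$ can be replaced by $\min \{ N + \ell + 1, b + \frac{a}{2} \}$, and finitely many iterations lead to $b = N + \ell + 1$.

\begin{step}
We have $|\Kn * \partial^\beta f(x)| \leq A R^{-N-\ell-|\beta|-a}$.
\end{step}

To remove the logarithm in \eqref{nearfar}, we use the cancellations of $K$. Since $0 \leq \widehat{K} \leq 1$, Parseval's formula gives $|\int \Kn| \leq (2\pi)^{-N} \| \widehat{\chi} \|_{L^1}$. With $\theta = \min \{ 1, p \}$, we also have $\int |\Kn(y)| (|y|/R)^\theta dy \leq A$. Thus, for any continuous function $\phi$ on the ball $B(x, R/2)$,
\begin{equation}\label{holder}
|\Kn * \phi(x)| \leq A |\phi(x)| + A \sup_{0 < |y| < R/2} \frac{|\phi(x-y) - \phi(x)|}{(|y|/R)^\theta}.
\end{equation}
By Step 3, the function $R^{N+\ell} v$ is bounded by $A$ on this ball, with Lipschitz constant at most $A/R$. Taking $\phi = f$ in \eqref{holder} settles the case $\beta = 0$.

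For the gradient, we write
$$\nabla f = v^p \nabla W_\ell + v^p \nabla (v - W_\ell).$$
The map $s \mapsto s^p$ is $\theta$-H\"older continuous on bounded sets, so \eqref{holder} bounds the contribution of the first term by $A R^{-N-\ell-1-a}$. By \eqref{nearfar}, and \eqref{grad} with $b = N + \ell + 1$, the second term contributes at most $A R^{-N-\ell-1-a-\mu} (\ln R)^2$, which is smaller.

This proves Step 4. Inserting it into \eqref{star2} gives \eqref{main}.
\end{proof}

We can now assemble these results.

\begin{proof}[Proof of Theorem \ref{T1}]
The function $|x|^N v$ is bounded. Since $v \neq 0$, Propositions \ref{P3} and \ref{P4} show that there is a largest integer $\ell \geq 0$ for which $|x|^{N+\ell} v$ is bounded. Proposition \ref{P5} gives \eqref{main} with $W = W_\ell$. This function is non-zero, harmonic, and homogeneous of degree $2 - N - (\ell + 2)$. Its restriction $v_\infty$ to the sphere is therefore a spherical harmonic of degree $\ell + 2$. The assertion on the case $\ell = 0$ follows from the identity $W_0 = G_0 \int f$.

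It remains to prove that $\mu$ is optimal. Let $a = p(N+\ell)$, and assume that $v - W = o(|x|^{-N-\ell-\mu})$.

If $a \leq 1$, then $R^a (v_R - W) \to 0$ locally uniformly on $\R^N \setminus \{ 0 \}$. We multiply \eqref{scaled} by $R^a$, use $\Delta W = 0$, and let $R \to \infty$. This gives $\partial_1^2 F(W) = 0$ away from the origin. On each line parallel to $e_1$ which avoids the origin, $F(W)$ is thus affine and tends to $0$ at infinity. Hence $W = 0$, a contradiction.

If $a > 1$, note that all the translates of $v$ have the same order and the same profile. Suppose that $v(\cdot + x_0) - W$ is also $o(|x|^{-N-\ell-1})$. Then $W(x + x_0) - W(x) = o(|x|^{-N-\ell-1})$, so $x_0 \cdot \nabla W = 0$ by homogeneity. Since $W$ is non-zero and tends to $0$ at infinity, this forces $x_0 = 0$.
\end{proof}

\subsection{Existence of solitary waves of positive order}

In this subsection $m$ is even, so that $F(s) = |s|^p s/(p+1)$. We look for waves whose symmetries make the first moments of $F(v)$ vanish. The same mechanism is behind Gravejat's remark on \cite{Pa}, and behind the rapidly decaying Navier-Stokes flows of L. Brandolese \cite{Br}.

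The variational framework is the usual concentration-compactness method \cite{Li,BrL,BS1}. For part (ii), we use groups with infinite orbits, in the manner of T. Bartsch and M. Willem \cite{BW}, Paumond \cite{Pa} and M. Clapp \cite{Cl}. For part (i), compactness has a different source: the kernel $G_0$ is negative on the $x_1$-axis, so that two opposite waves placed on this axis attract each other.

Let $q = p + 2$. The norm of $Y$ is given by
$$\| u \|_Y^2 = \frac{1}{(2\pi)^N} \int_{\R^N} \frac{|\widehat{u}|^2}{\widehat{K}}, \qquad \frac{1}{\widehat{K}(\xi)} = 1 + \xi_1^2 + \frac{|\xi_\perp|^2}{\xi_1^2} \geq \max \{ 1, |\xi| \}.$$
Every real $u \in L^2(\R^N)$ for which this norm is finite belongs to $Y$, as is seen by approximating $\widehat{u}$ by smooth functions with compact support in $\{ \xi_1 \neq 0 \}$. The space $Y$ embeds into $H^{1/2}(\R^N)$, hence compactly into $L^2_{\rm loc}(\R^N)$. Moreover, for real test functions $\phi$, the Cauchy-Schwarz and Young inequalities give
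$$\Big| \int u \phi \Big|^2 \leq \| u \|_Y^2 \int \phi \, (K * \phi) \leq \| u \|_Y^2 \| K \|_{L^{r/2}} \| \phi \|_{L^{r'}}^2.$$
By \eqref{KLr}, $Y$ embeds into $L^r(\R^N)$ for $2 \leq r < 2 + \frac{4}{2N-3}$, and in particular for some $r > q$.

Let $\G$ be a closed subgroup of $O(1) \times O(N-1)$, with fixed subspace $E_\G$, and let $\omega : \G \to \{ \pm 1 \}$ be a continuous homomorphism. We set
\begin{align*}
Y_\G & = \{ u \in Y : u \circ g = \omega(g) u \text{ for all } g \in \G \}, \\
\Lambda_\G & = \sup \{ \| u \|_{L^q}^q : u \in Y_\G, \ \| u \|_Y = 1 \}.
\end{align*}
We write $\Lambda$ for $\Lambda_\G$ when $\G$ is trivial.

\begin{lemma}\label{L1}
Assume that $Y_\G \neq \{ 0 \}$, and let $(u_\nu)$ be a maximising sequence for $\Lambda_\G$. After extraction, there are points $x_\nu$ such that $u_\nu(\cdot + x_\nu)$ converges, weakly in $Y$ and almost everywhere, to some $u \neq 0$. If ${\rm dist}(x_\nu, E_\G)$ does not tend to infinity, then $\Lambda_\G$ is attained. Every maximiser has a positive multiple $v$ which is a solitary wave and satisfies
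\begin{equation}\label{EL}
\langle v, \phi \rangle_Y = \int_{\R^N} F(v) \phi \quad \text{for all } \phi \in Y.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $\varphi_\eps$ be a standard mollifier. The bound in $H^{1/2}$ gives $\| u_\nu - \varphi_\eps * u_\nu \|_{L^2} \leq A \eps^{1/2}$. Interpolating with the bound in $L^r$, $r > q$, we can fix $\eps$ so that $\| \varphi_\eps * u_\nu \|_{L^q}$ stays away from $0$ as $\nu \to \infty$. Since $\| w \|_{L^q}^q \leq \| w \|_{L^2}^2 \| w \|_{L^\infty}^p$, there are points $x_\nu$ at which $|\varphi_\eps * u_\nu|$ stays away from $0$. This proves the first assertion.

If ${\rm dist}(x_\nu, E_\G)$ is bounded along a subsequence, we may take $x_\nu \in E_\G$, at the cost of a further extraction and a translation of $u$. Translations along $E_\G$ preserve $Y_\G$, so we may even take $x_\nu = 0$. Let $t = \| u \|_Y^2 \in (0,1]$. Then $\| u_\nu - u \|_Y^2 \to 1 - t$, and the Brezis-Lieb lemma \cite{BrL} gives
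$$\Lambda_\G = \| u \|_{L^q}^q + \lim_{\nu \to \infty} \| u_\nu - u \|_{L^q}^q \leq \Lambda_\G \big( t^{q/2} + (1-t)^{q/2} \big).$$
Since $q > 2$, we must have $t = 1$, and $u$ is a maximiser.

A maximiser satisfies $\Lambda_\G \langle u, \phi \rangle_Y = \int |u|^p u \phi$ for $\phi \in Y_\G$. For a general $\phi \in Y$, neither side changes when $\phi$ is replaced by its average
$$\Pi \phi = \int_\G \omega(g) \, \phi \circ g \, dg \in Y_\G$$
with respect to the normalised Haar measure. So the identity holds on all of $Y$, and $v = ((p+1)/\Lambda_\G)^{1/p} u$ satisfies \eqref{EL}. For $\phi \in \partial_1 C_c^\infty(\R^N)$, this is the weak form of the solitary wave equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For the trivial group, $E_\G = \R^N$. Lemma \ref{L1} thus provides a solitary wave $Q$ which is a multiple of a maximiser for $\Lambda$. Let $f = F(Q)$. If $\int f = 0$, then $Q$ has positive order by Theorem \ref{T1}, and (i) is proved. In Steps 1 and 2 we therefore assume that $\int f \neq 0$, and we construct a wave which is odd in $x_1$.

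Write $x^* = (-x_1, x_\perp)$ and $u^*(x) = u(x^*)$. Let $\G$ be generated by this reflection, on which $\omega = -1$.

\setcounter{step}{0}
\begin{step}
We have $\Lambda_\G > 2^{-p/2} \Lambda$.
\end{step}

By \eqref{EL}, $\| Q \|_Y^2 = \int f Q = \| f \|_{L^{q'}} \| Q \|_{L^q}$, so that $\Lambda^{1/q} = \| Q \|_Y / \| f \|_{L^{q'}}$. For large $R$, we set
$$Q_R(x) = Q(x - R e_1) - Q(x^* - R e_1), \qquad f_R(x) = f(x - R e_1) - f(x^* - R e_1).$$
Then $Q_R \in Y_\G$, and \eqref{EL} gives
\begin{equation}\label{dual}
\| Q_R \|_Y^2 = \int f_R Q_R \leq \Lambda_\G^{1/q} \| f_R \|_{L^{q'}} \| Q_R \|_Y,
\end{equation}
as well as
$$\| Q_R \|_Y^2 = 2 \| Q \|_Y^2 - 2 \int_{\R^N} f(y) Q(y^* - 2R e_1) dy.$$
Recall that $|Q| \leq A \langle y \rangle^{-N}$ and $|f| \leq A \langle y \rangle^{-N(p+1)}$. The region $|y| > R$ therefore contributes $O(R^{-N(p+1)} \ln R)$ to the last integral. For $|y| \leq R$, the quantity $(2R)^N Q(y^* - 2R e_1)$ is uniformly bounded, and by Theorem \ref{T1} it tends to $G_0(-e_1) \int f$ for each fixed $y$. By dominated convergence,
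\begin{equation}\label{gain}
\| Q_R \|_Y^2 = 2 \| Q \|_Y^2 + \frac{2(N-1)}{|\S^{N-1}| (2R)^N} \Big( \int_{\R^N} f \Big)^2 + o(R^{-N}).
\end{equation}

To estimate $f_R$, which is odd, we work on the half-space $x_1 > 0$. There $|x^* - R e_1| \geq \max \{ R, |y| \}$, with $y = x - R e_1$. We use the inequality $|s - t|^{q'} \leq |s|^{q'} + A (|s|^{q'-1} + |t|^{q'-1}) |t|$, and the fact that $|f|^{q'-1}$ is a multiple of $|Q|$. This gives
\begin{equation}\label{loss}
\| f_R \|_{L^{q'}}^{q'} \leq 2 \| f \|_{L^{q'}}^{q'} + A \int_{\R^N} \frac{dy}{\langle y \rangle^N \max \{ R, |y| \}^{N(p+1)}} = 2 \| f \|_{L^{q'}}^{q'} + o(R^{-N}).
\end{equation}
For large $R$, the gain in \eqref{gain} exceeds the loss in \eqref{loss}. By \eqref{dual},
$$\Lambda_\G^{2/q} \geq \frac{\| Q_R \|_Y^2}{\| f_R \|_{L^{q'}}^2} > 2^{1 - 2/q'} \Lambda^{2/q} = 2^{-p/q} \Lambda^{2/q},$$
as claimed.

\begin{step}
Proof of (i).
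\end{step}

Let $u_\nu$, $x_\nu$ and $u$ be as in Lemma \ref{L1}. Suppose that the distance from $x_\nu$ to $E_\G = \{ x_1 = 0 \}$ tends to infinity. Set
$$t = \| u \|_Y^2 > 0, \qquad U_\nu = u(\cdot - x_\nu), \qquad w_\nu = u_\nu - U_\nu + U_\nu^* \in Y_\G.$$
We have $\langle u_\nu, U_\nu \rangle_Y = - \langle u_\nu, U_\nu^* \rangle_Y \to t$ and $\langle U_\nu, U_\nu^* \rangle_Y \to 0$. Hence $\| w_\nu \|_Y^2 \to 1 - 2t$, and $t \leq \frac{1}{2}$.

On the side of $E_\G$ which contains $x_\nu$, the $L^q$-norm of $U_\nu^*$ tends to $0$. Applying the Brezis-Lieb lemma on this half-space and using the symmetry, we get
$$\| u_\nu \|_{L^q}^q = 2 \| u \|_{L^q}^q + \| w_\nu \|_{L^q}^q + o(1).$$
By Step 1, it follows that
$$\Lambda_\G \leq 2^{-p/2} \Lambda (2t)^{q/2} + \Lambda_\G (1 - 2t)^{q/2} < \Lambda_\G,$$
which is absurd. Lemma \ref{L1} therefore yields a non-trivial solitary wave $v$ which is odd in $x_1$. Since $F$ is odd, $\int F(v) = 0$, and $v$ has positive order by Theorem \ref{T1}.

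\begin{step}
Proof of (ii).
\end{step}

Let $N \geq 5$ and fix an integer $k \geq 1$. Write $x = (x_1, z_1, z_2, x'') \in \R \times \C^2 \times \R^{N-5}$. We now let $\G$ be the group of the maps
$$x \mapsto \big( x_1, e^{i \theta + i \pi j/k} z_1, e^{i \theta} z_2, x'' \big), \qquad \theta \in \R, \quad j \in \Z / 2k\Z,$$
with $\omega = (-1)^j$. The space $Y_\G$ contains the non-zero function $\partial_1 \big( e^{-|x|^2} {\rm Re}\, (z_1 \bar{z}_2)^k \big)$.

In the notation of Lemma \ref{L1}, there are $r, \delta > 0$ such that $\int_{B(g x_\nu, r)} u_\nu^2 \geq \delta$ for all $g \in \G$ and all large $\nu$. The orbit of $x_\nu$ contains a circle of radius ${\rm dist}(x_\nu, E_\G)$. If this radius tended to infinity, arbitrarily many of these balls would be disjoint, contrary to the bound $\| u_\nu \|_{L^2} \leq 1$. Hence $Y_\G$ contains a non-trivial solitary wave $v$.

Consider a polynomial $h$ such that $h \circ g = \omega(g) h$ for all $g \in \G$, and expand it in the variables $x_1$, $z_1$, $\bar{z}_1$, $z_2$, $\bar{z}_2$, $x''$. In each monomial, the factor $z_1^{a_1} \bar{z}_1^{b_1} z_2^{a_2} \bar{z}_2^{b_2}$ must satisfy
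$$a_1 - b_1 = b_2 - a_2 \equiv k \pmod{2k},$$
so its degree is at least $2k$. Therefore $\Pi(y^\alpha) = 0$ for $|\alpha| < 2k$. Since $F(v)$ has the same symmetry as $v$, we get
$$\int y^\alpha F(v) = \int \Pi(y^\alpha) F(v) = 0$$
whenever $|\alpha| < 2k$ and $|\alpha|$ does not exceed the order $\ell$ of $v$. If $\ell < 2k$, formula \eqref{Wk} would give $W_\ell = 0$, contrary to Proposition \ref{P5}. Thus $\ell \geq 2k$, and $k$ is arbitrary.
\end{proof}

\begin{remark}
For the cubic equation in the plane, $N = p = 2$, there exist both a wave of order $0$ and a non-trivial wave which is odd in $x_1$. By Steps 1 and 2, it suffices to choose $Q$ with $\int Q^3 > 0$. This can be done by Fourier rearrangement (see \cite{LS}). Replacing $\widehat{u}$ by $|\widehat{u}|$ preserves $\| u \|_Y$ and does not decrease $\| u \|_{L^4}$, so we may assume that $\widehat{Q} \geq 0$. The continuous function $\widehat{f}$ is a positive multiple of $\widehat{Q} * \widehat{Q} * \widehat{Q}$, and $\widehat{Q} = \widehat{K} \widehat{f}$. Hence the non-empty symmetric open set $\Omega = \{ \widehat{f} > 0 \}$ contains $\Omega + \Omega + \Omega$. As $\Omega + \Omega$ is a neighbourhood of the origin, $\Omega = \R^2$, and $\widehat{f}(0) > 0$.
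\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg. Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. \emph{Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem{BW} T. Bartsch and M. Willem. Infinitely many nonradial solutions of a Euclidean scalar field equation. \emph{J. Funct. Anal.}, 117:447--460, 1993.

\bibitem{BL} J.L. Bona and Y.A. Li. Decay and analyticity of solitary waves. \emph{J. Math. Pures Appl.}, 76:377--430, 1997.

\bibitem{BBN} H. Borluk, G. Bruell and D. Nilsson. Lump solutions of the fractional Kadomtsev-Petviashvili equation. arXiv:2304.10257.

\bibitem{BS1} A. de Bouard and J.-C. Saut. Solitary waves of generalized Kadomtsev-Petviashvili equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 14:211--236, 1997.

\bibitem{BS2} A. de Bouard and J.-C. Saut. Symmetries and decay of the generalized Kadomtsev-Petviashvili solitary waves. \emph{SIAM J. Math. Anal.}, 28:1064--1085, 1997.

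\bibitem{Br} L. Brandolese. Space-time decay of Navier-Stokes flows invariant under discrete rotation groups. \emph{Math. Ann.}, 329:685--706, 2004.

\bibitem{BrL} H. Brezis and E. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem{Cl} M. Clapp. Entire nodal solutions to the pure critical exponent problem arising from concentration. \emph{J. Differential Equations}, 261:3042--3060, 2016.

\bibitem{FH} R. Froese and I. Herbst. Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators. \emph{Comm. Math. Phys.}, 87:429--447, 1982.

\bibitem{Gr} P. Gravejat. Asymptotics of the solitary waves for the generalised Kadomtsev-Petviashvili equations. \emph{Discrete Contin. Dyn. Syst.}, 21:835--882, 2008. Statements are numbered as in arXiv:0902.3751.

\bibitem{Ho} L. H\"ormander. Lower bounds at infinity for solutions of differential equations with constant coefficients. \emph{Israel J. Math.}, 16:103--116, 1973.

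\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega. On unique continuation for nonlinear Schr\"odinger equations. \emph{Comm. Pure Appl. Math.}, 56:1247--1262, 2003.

\bibitem{LS} E. Lenzmann and J. Sok. A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order. \emph{Int. Math. Res. Not.}, 2021.

\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145 and 223--283, 1984.

\bibitem{LWY} Y. Liu, J. Wei and W. Yang. Uniqueness of lump solutions of KP-I equation. arXiv:2309.01048.

\bibitem{Pa} L. Paumond. Nonsymmetric solutions for some variational problems. \emph{Nonlinear Anal.}, 44:705--725, 2001.

\bibitem{Xuan} B. Xuan. Nontrivial solitary waves of GKP equation in multi-dimensional spaces. \emph{Rev. Colombiana Mat.}, 37:11--23, 2003.

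\end{thebibliography}

\end{document}
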